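\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{a4wide}
\usepackage{tikz}
\usepackage{hyperref}

\title{Geodesic flow, left-handedness, and self-crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bord}{\partial}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lk}{\mathrm{Lk}}
\newcommand{\un}{T^1}
\newcommand{\ZZ}{\mathcal Z}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theoA}{Theorem A}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{ques}[equation]{Question}

\begin{document}

\begin{abstract}
We give a short proof that the geodesic flow on a negatively curved orbifold of type~$(p,q,r)$, with at most one cusp, is left-handed. This contains Dehornoy's theorem on the types~$(2,q,\infty)$ and~$(2,3,4g{+}2)$. The proof uses no template and no coding, and no linking number has to be computed. It rests on the fact that cutting a closed geodesic at a self-crossing decreases its length and does not decrease its linking numbers.
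\end{abstract}

\maketitle

\section{Introduction}
\label{S:Introduction}

Every oriented closed geodesic on a $2$-dimensional orbifold~$\Sigma$ lifts to a knot in the unit tangent bundle~$\un\Sigma$, which is a periodic orbit of the geodesic flow. When $\un\Sigma$ is a rational homology sphere, any two such knots have a linking number, and this paper is about its sign. Ghys~\cite{GhysJapan} calls a flow \emph{left-handed} if all pairs of invariant measures, and in particular all pairs of periodic orbits, are negatively linked. His examples include the geodesic flows of the round sphere and of the modular surface~\cite{GhysMadrid,GhysJapan}, and they led him to

\begin{ques}[Ghys]
Which geodesic flows are left-handed?
\end{ques}

The main theorem of Dehornoy's article~\cite{D1} says that negatively curved orbifolds of type~$(2,q,\infty)$ with $q\ge3$, and of type $(2,3,4g{+}2)$ with $g\ge2$, have a left-handed geodesic flow. He later extended this to all hyperbolic spheres with three cone points~\cite{D2}. Our purpose is to obtain these results by one elementary argument.

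\begin{theoA}
Assume that $\Sigma$ is an orbifold of type~$(p,q,r)$ with a negatively curved metric, where $p,q$ are finite, $r$ is finite or infinite, and $\frac1p+\frac1q+\frac1r<1$. Then

\noindent $(i)$ any two distinct periodic orbits of the geodesic flow have a negative linking number, and hence so do any two disjoint non-empty collections of periodic orbits,

\noindent $(ii)$ the geodesic flow on~$\un\Sigma$ is left-handed.

\noindent Moreover, if $r$ is finite, there exists $\kappa>0$ such that $\lk(\gamma,\gamma')\le-\kappa\, t\,t'$ holds for all distinct periodic orbits $\gamma,\gamma'$ with periods~$t,t'$.
\end{theoA}

The conventions for $r=\infty$ are given in Section~\ref{S:Basics}. By a criterion of Ghys~\cite{GhysJapan}, proved in detail for transitive Anosov flows by Marty~\cite{Marty}, one recovers

\begin{coro}
If $r$ is finite, every non-empty finite collection of periodic orbits has a multiple that bounds a Birkhoff section.
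\end{coro}

Here is the idea of the proof. Fix a closed geodesic~$h$ and write $\lambda(g)$ for the opposite of its linking number with a closed geodesic~$g$. Cutting $g$ at a self-crossing and tightening the two loops gives closed geodesics $g_1,g_2$. A pair of pants in~$\un\Sigma$ shows that
\[
\lambda(g)\ge\lambda(g_1)+\lambda(g_2),\qquad\text{whereas}\qquad |g|>|g_1|+|g_2|,
\]
where $|\cdot|$ denotes length. So if the ratio $\lambda(g)/|g|$ is negative, cutting makes it strictly smaller. On a triangle orbifold every long geodesic can be cut, so a negative infimum of this ratio would be attained by a short geodesic. But it would then also be attained by the powers of that geodesic, which are long. Hence $\lambda\ge0$. Examining the equality case gives $\lambda>0$, and cutting two geodesics into many pieces gives the uniform bound behind~$(ii)$.

The earlier proofs first push the flow onto a template. In~\cite{D1}, linking numbers are then bounded by explicit bilinear forms, separately for each of the two families. The proof in~\cite{D2} is the simplest one we know of, and the closest to ours. It starts from the template and the kneading sequences of Dehornoy and Pinsky~\cite{DP} and from a surgery formula. It then cuts the codes of orbits in order to reduce the problem to certain extremal orbits, whose linking numbers are estimated case by case. The idea of cutting thus comes from~\cite{D2}. What is new here is to cut on the orbifold itself and to compare with length, so that no extremal orbit needs to be identified or estimated.

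Several other ingredients have precedents. Our pair of pants is a version of Fried's~\cite{Fried}, which also appears in Marty's work on linking numbers~\cite{Marty}, and its transverse part is a piece of a Birkhoff annulus~\cite{Birkhoff}. Dehornoy and Rechtman~\cite{DR} compute linking numbers of geodesics on spheres of revolution by resolving crossings and removing bigons. That an extremal ratio of lengths should be sought among curves without crossings is an idea of W.~Thurston~\cite{Thurston}; see~\cite{MT} for functions on curves that decrease under smoothing. The use of unions and intersections in~\S\,\ref{S:Strict} is the uncrossing technique of combinatorial optimisation~\cite{EG}.

The paper is organised as follows. Section~\ref{S:Basics} contains the definitions and two lemmas on crossings of geodesics. Cuts are studied in Section~\ref{S:Cuts}, and Theorem~A is proved in Section~\ref{S:Linking}. Section~\ref{S:Questions} raises two questions.

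\section{Definitions and preliminaries}
\label{S:Basics}

In this section we fix the notation and establish the two properties of triangle orbifolds that the proof needs. The metric has constant curvature~$-1$ until~\S\,\ref{S:End}, where we pass to other negatively curved metrics. When $r=\infty$, these are understood to be complete, of finite area, and with curvature between two negative constants.

\subsection{Triangle orbifolds and their unit tangent bundles}

Let $PQR$ be a triangle in~$\Hy^2$ with angles $\pi/p,\pi/q,\pi/r$. Let $\Gamma$ be the group generated by the rotations of angles $2\pi/p$ and $2\pi/q$ about $P$ and~$Q$. Then $\Sigma=\Hy^2/\Gamma$ is a sphere with three \emph{special points}: two cone points, and a third cone point or a cusp. We orient $M=\un\Sigma$ by the base followed by the counterclockwise fiber, as in~\cite{D1}.

If $r$ is finite we put $\overline M=M$. Otherwise $\overline M$ is the compactification used in~\cite{D1}: the end of~$M$ is filled with a solid torus in which the tangent lift of a closed horocycle bounds a disc. In both cases $\overline M$ is a Seifert manifold over the sphere with non-zero Euler number $\chi(\Sigma)$, hence a rational homology sphere. Linking numbers are computed in~$\overline M$. They lie in $\frac1N\Z$, where $N$ is the order of~$H_1(\overline M;\Z)$. For links that are null-homologous in~$M$, they agree with the linking numbers in~$M$.

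A \emph{line} is an oriented complete geodesic of~$\Hy^2$. We write $(a,b)$ for the line going from $a$ to~$b$, and we associate with it the open \emph{arc} of~$\bord\Hy^2$ that lies on its right. The \emph{translates} of a line are its images under~$\Gamma$. Two lines \emph{cross} if they meet transversally.

A hyperbolic element~$g$ of~$\Gamma$ has an oriented axis~$A_g$ and a translation length~$|g|$. The tangent lift of a segment $[x,gx]$ of~$A_g$ projects to a closed curve~$\vec g$ in~$M$, which is a periodic orbit run one or several times. All periodic orbits arise in this way. Recall that only finitely many hyperbolic conjugacy classes have length below a given bound.

\subsection{Linking number and left-handed flows}
\label{S:LeftHanded}

Let $\rho_\epsilon:M\to M$ rotate every vector by the angle~$\epsilon$. For $g,h$ hyperbolic and $\epsilon>0$ small, $\rho_\epsilon\vec h$ is disjoint from~$\vec g$, and we set
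\[
\lambda(g,h)=-\lk(\vec g,\rho_\epsilon\vec h)\in\tfrac1N\Z .
\]
If $\vec g$ and $\vec h$ run along different orbits, this is simply $-\lk(\vec g,\vec h)$. The number $\lambda(g,h)$ depends on the conjugacy classes only, and it is multiplied by~$n$ when $g$ or $h$ is replaced with its $n$th power ($n\ge1$). It follows that $\lambda$ is symmetric. For $k$ parabolic we put $|k|=0$ and $\lambda(k,h)=0$.

Say that periodic orbits $\gamma_n$ \emph{converge} to an invariant probability measure~$\mu$ if the invariant probability measures that they carry converge weakly to~$\mu$. We shall prove Theorem~A\,$(ii)$ in the following form.

\smallskip
\noindent $(*)$ \emph{If periodic orbits $\gamma_n\ne\gamma'_n$ with periods $t_n,t'_n$ converge to invariant probability measures $\mu,\mu'$, then $\limsup \lk(\gamma_n,\gamma'_n)/(t_nt'_n)<0$.}
\smallskip

When $r$ is finite, the flow is a transitive Anosov flow on a rational homology sphere. For such a flow, the measures carried by periodic orbits are dense among invariant probability measures~\cite{Sigmund}, and the linking number of periodic orbits extends to a continuous bilinear form on invariant measures~\cite{GhysJapan,Marty}. So the quotient in~$(*)$ tends to $\lk(\mu,\mu')$, and $(*)$ is exactly left-handedness. When $r$ is infinite, the linking number of two measures is obtained in~\cite[\S\,2.3]{D1} as the same limit, and $(*)$ says that it is negative whichever approximating orbits are used. Note that $(*)$ is not a formal consequence of~$(i)$, since a limit of negative numbers may vanish.

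\subsection{Crossings of geodesics}

Let $H\in[PQ]$ be the foot of the altitude from~$R$. If $r=\infty$, both ends of the geodesic $(HR)$ are parabolic points. In this case we call its translates, with either orientation, \emph{exceptional}, and we use the same word for their tangent vectors. The exceptional vectors form a closed subset of~$M$ made of orbits that leave every compact set. If $r$ is finite, nothing is exceptional.

\begin{lemma}
\label{L:Self}
Every non-exceptional line crosses one of its translates.
\end{lemma}

\begin{proof}
The translates of $[PQ]$ cut $\Hy^2$ into polygons surrounding the translates of~$R$, each with at most one point at infinity. So we may assume that our line~$L$ meets~$[PQ]$. Up to exchanging $P$ and~$Q$, we may assume that $L$ meets $[PH]$ and that $p\ge3$ (if $p=2$, then $[QH]$ is the whole side).

Seen from~$P$, the geodesic $(HR)$ subtends an angle at least $2\pi/p$, with equality only if $r=\infty$. Now $L$ is strictly closer to~$P$ than $(HR)$ is, unless they coincide. As $L$ is not exceptional, it subtends an angle in $(2\pi/p,\pi]$. Hence it crosses its image under the rotation of angle $2\pi/p$ about~$P$.
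\end{proof}

\begin{lemma}
\label{L:Separate}
Assume that $g$ is hyperbolic and that $\eta,\xi$ are distinct points of~$\bord\Hy^2$. Then some translate of~$A_g$ has an arc that contains~$\xi$ and whose closure avoids~$\eta$.
\end{lemma}

\begin{proof}
The projection of~$A_g$ is a connected graph on the sphere, so its complement is a finite union of discs. No such disc contains two special points. Otherwise, joining them inside the disc, we would see that the graph lies in a disc with one special point, and $g$ would not be hyperbolic. Hence the translates of~$A_g$ cut $\Hy^2$ into regions that are finite in number modulo~$\Gamma$ and are bounded, except for those above the cusp. The latter form one $\Gamma$-orbit, and each has a single point at infinity.

Let $w$ be a function on the set of regions that increases by~$1$ whenever one passes from the left to the right of a translate of~$A_g$. Each element of~$\Gamma$ changes $w$ by a constant. This defines a homomorphism $\Gamma\to\Z$, which is trivial since $\Gamma$ is generated by elements of finite order. So $w$ is $\Gamma$-invariant, and in particular bounded.

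Suppose that the conclusion fails, and follow~$w$ along the line $L=(\eta,\xi)$, or just to its left if $L$ lies on a translate of~$A_g$. Then $w$ decreases at each crossing. So there are finitely many crossings, and both ends of~$L$ lie in unbounded regions. Since $w$ has the same value on all such regions, there is no crossing at all. Thus some region has two points at infinity, a contradiction.
\end{proof}

\section{Cutting a closed geodesic}
\label{S:Cuts}

We now define cuts (\S\,\ref{S:Def}), describe their effect on linking numbers (\S\,\ref{S:Pants}), and show that long geodesics can be cut (\S\,\ref{S:Existence}).

\subsection{Cuts}
\label{S:Def}

The next definition describes in~$\Hy^2$ the splitting of a closed geodesic into two loops at a self-crossing.

\begin{defi}
Assume that $g$ is hyperbolic with axis~$A$. A \emph{cut} of~$g$ is a factorisation $g=g_2g_1$ in~$\Gamma$ together with a point~$o$, such that $g_1^{-1}o$, $o$, $g_2o$ are distinct points lying on~$A$ in this order, and $g_1A$ crosses~$A$ at~$o$. The cut is \emph{admissible} if neither $g_1$ nor $g_2$ is elliptic.
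\end{defi}

We write $\theta\in(0,\pi)$ for the angle between the lines $A$ and~$g_1A$, and $\ell_i$ for the distance from $o$ to~$g_io$, so that $\ell_1+\ell_2=|g|$. The broken line through the points $g_1^no$, $n\in\Z$, arrives at~$o$ along~$A$ and leaves along~$g_1A$. Since $g_2^{-1}A=g_1A$, the broken line through the points~$g_2^no$ does the opposite. In particular $g_i$ is the product of a translation of length~$\ell_i$ and a rotation of angle~$\pm\theta$ about a point of its axis, which gives
\begin{equation}
\label{Eq:Trace}
|\mathrm{tr}\,g_i|=2\cosh(\ell_i/2)\cos(\theta/2).
\end{equation}
If $g_i$ is hyperbolic and $d_i$ is the distance from $o$ to its axis, we also have $\sinh(\ell_i/2)=\cosh(d_i)\sinh(|g_i|/2)$. Therefore, \emph{if $\theta$ is bounded away from~$\pi$ and $\ell_i$ is large enough, then $g_i$ is hyperbolic and $d_i$ is bounded.}

\subsection{A pair of pants}
\label{S:Pants}

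The ends of two crossing lines $(a,b)$ and $(a',b')$ divide $\bord\Hy^2$ into four open intervals. We say that a third line \emph{runs between} them if it starts in the interval bounded by $a,a'$ and ends in the interval bounded by~$b,b'$.

\begin{prop}
\label{P:Cut}
Assume that $g=g_2g_1$ is an admissible cut and that $h$ is hyperbolic. Then we have
\[
|g|>|g_1|+|g_2|\qquad\text{and}\qquad\lambda(g,h)\ge\lambda(g_1,h)+\lambda(g_2,h).
\]
The second inequality is strict if $g_1,g_2$ are hyperbolic and some translate of~$A_h$ runs between $A_g$ and~$g_1A_g$.
\end{prop}

\begin{figure}[hbt]
\begin{center}
\begin{tikzpicture}[scale=1.3,>=stealth]
\draw (0,0) circle (2);
\draw[thick,->] (155:2) -- (-25:2) node[right] {$A$};
\draw[thick,->] (205:2) -- (25:2) node[right] {$g_1A$};
\draw[->] (140:2) arc (230:310:2.384) node[above right] {$A_{g_1}$};
\draw[->] (220:2) arc (130:50:2.384) node[below right] {$A_{g_2}$};
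\draw[dashed,->] (172:2) arc (262:278:14.23) node[right] {$B$};
\draw[dotted] (0,-2) -- (0,2);
\draw[very thick] (0,-0.728) -- (0,0.728);
\fill (0,0) circle (1.3pt);
\node at (0.13,-0.24) {$o$};
\node at (0.24,0.95) {$o_{g_1}$};
\node at (0.24,-0.95) {$o_{g_2}$};
\node at (-0.16,1.6) {$\sigma$};
\end{tikzpicture}
\end{center}
\caption{\small A cut. The vertical part of the pair of pants lies above the segment $[o_{g_1},o_{g_2}]$. The line~$B$ runs between $A$ and~$g_1A$.}
\label{F:Cut}
\end{figure}

\begin{proof}
(See Figure~\ref{F:Cut}.) As the broken lines have a corner at~$o$, we have $|g_i|<\ell_i$, whence the first inequality.

Place $o$ at the center of the Poincar\'e disc so that $A=A_g$ and $g_1A$ point to the right and make angles $\pm\theta/2$ with the horizontal. Let $\sigma$ be the vertical diameter. We describe a unit vector based on~$\sigma$ by its angle~$\vartheta$ with the rightward normal to~$\sigma$.

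\smallskip
\emph{The surface.} Let $k$ be $g_1$ or~$g_2$. The reflection in~$\sigma$ fixes $o$ and exchanges $ko$ with~$k^{-1}o$, so it conjugates $k$ to~$k^{-1}$. Hence $k$ is this reflection followed by the reflection in a geodesic~$m$, which is disjoint from~$\sigma$ since $k$ is not elliptic. For $z$ on~$\sigma$, the segment $[z,kz]$ is perpendicular to~$m$. It leaves $z$ at an angle $\varphi(z)\in(-\pi/2,\pi/2)$, and by symmetry $[k^{-1}z,z]$ arrives at~$z$ at the angle~$-\varphi(z)$. Let $c_z$ be the closed curve in~$M$ obtained by turning in the fiber of~$z$ from $-\varphi(z)$ to~$\varphi(z)$ through~$0$, and then following the tangent lift of~$[z,kz]$.

If $k$ is hyperbolic, its axis is the common perpendicular to $\sigma$ and~$m$. We let $o_k$ be its foot on~$\sigma$, so that $c_{o_k}=\vec k$. If $k$ is parabolic, it fixes an end of~$\sigma$. We then choose $o_k$ on~$\sigma$ so close to this end that $c_{o_k}$ lies in a neighbourhood of the cusp that $\vec h$ avoids. There $c_{o_k}$ is homotopic to a multiple of the tangent lift of a horocycle, so it does not link~$\rho_\epsilon\vec h$. In both cases, for $z$ in $[o,o_k)$, the segment $[z,kz]$ makes an acute angle with~$[z,o_k]$. So $o_k$ lies above~$o$, with $\varphi>0$ on $[o,o_k)$, for the element~$k$ that has $\varphi(o)=\theta/2$. It lies below~$o$, with $\varphi<0$, for the other one.

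When $z$ describes $[o,o_k]$, the curves $c_z$ sweep out an annulus with boundary $c_o-c_{o_k}$. Let $S$ be the sum of the annuli associated with $g_1$ and~$g_2$. The two curves~$c_o$ add up to~$\vec g$, because their arcs in the fiber of~$o$ cancel. Therefore, for small $\epsilon>0$,
\[
\lambda(g,h)-\lambda(g_1,h)-\lambda(g_2,h)=-\,S\cdot\rho_\epsilon\vec h .
\]
The surface $S$ consists of a \emph{flat part}, made of the lifts of the segments $[z,kz]$, and a \emph{vertical part}
\[
V=\{(z,\vartheta)\;:\;z\in[o_{g_1},o_{g_2}],\ |\vartheta|\le|\varphi(z)|\}.
\]
We count intersections in~$\un\Hy^2$. Only finitely many translates~$B$ of~$A_h$ are involved.

\smallskip
\emph{The flat part does not contribute.} If $B$ is perpendicular to~$m$, then each segment $[z,kz]$ is contained in~$B$ or disjoint from it. Otherwise $B$ is tangent to none of these segments, and by compactness the angles at which it meets them are bounded away from~$0$. In neither case does $B$ meet one of them at the angle~$\epsilon$, if $\epsilon$ is small.

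\smallskip
\emph{The vertical part contributes negatively.} Use positive coordinates $(x,y,\vartheta)$ with $\sigma=\{x=0\}$ and $y$ increasing upwards. The upper half of~$V$ has its edge above~$o$ oriented by~$\bord_\vartheta$, and the outward normal there is~$-\bord_y$. So it is oriented by $(-\bord_y,\bord_\vartheta)$. For the lower half both signs change, which gives the same orientation. As $|\varphi|$ is bounded away from~$\pi/2$, for small~$\epsilon$ the rotated lift of~$B$ can meet~$V$ only where $B$ crosses~$\sigma$ from left to right. Since $(-\bord_y,\bord_\vartheta,\bord_x)$ is a negative frame, every such intersection is transverse and negative. This proves the second inequality.

\smallskip
\emph{The strict case.} Suppose that $B$ runs between $A$ and~$g_1A$, and let $k$ be the element for which $o_k$ is above~$o$. The perpendiculars to~$m$ are pairwise disjoint. So, for $z$ in $(o,o_k]$, the line through $z$ and~$kz$ lies above the ascending one of $A$ and~$g_1A$. By symmetry the line through $k^{-1}z$ and~$z$ lies above the descending one. In particular $A_k$ lies above both lines, and likewise the other axis lies below both. Hence $B$ crosses $\sigma$ at a point~$z$ strictly between $o_{g_1}$ and~$o_{g_2}$, say in $[o,o_k)$. The forward end of~$B$ is lower than that of the line through $z$ and~$kz$, and its backward end is lower than that of the line through $k^{-1}z$ and~$z$. So the angle of~$B$ at~$z$ lies strictly between $-\varphi(z)$ and~$\varphi(z)$, and the rotated lift of~$B$ meets~$V$.
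\end{proof}

\subsection{Existence of cuts}
\label{S:Existence}

Call \emph{weight} a smooth function $f:M\to[0,1]$ whose support is compact and contains no exceptional vector. We write $f(g)$ for the integral of~$f$ along~$\vec g$. When $r$ is finite, the only weight we need is $f=1$, for which $f(g)=|g|$.

\begin{lemma}
\label{L:Long}
For every weight~$f$ there exist $T,C>0$ such that every hyperbolic~$g$ with $f(g)>T$ has a cut for which $g_1,g_2$ are hyperbolic and $f(g)\le f(g_1)+f(g_2)+C$.
\end{lemma}

\begin{proof}
Crossing is an open condition. So, by Lemma~\ref{L:Self} and compactness, there exist $D>0$, $\theta_0<\pi$, and a cover of the support of~$f$ by open sets $W_1,\dots,W_n$ with the following property. Any two vectors in the same~$W_j$ have lifts to~$\un\Hy^2$ whose lines cross, with an angle at most~$\theta_0$, at a distance at most~$D$ from both base points.

If $f(g)>T$, then $\vec g$ spends a time greater than~$T/n$ in some~$W_j$. It therefore visits~$W_j$ at two instants that divide its period into two parts longer than~$T/2n$. The corresponding crossing gives a cut with $\theta\le\theta_0$ and $\ell_1,\ell_2\ge T/2n-2D$. For $T$ large, \S\,\ref{S:Def} shows that $g_i$ is hyperbolic and that the ends of $[o,g_io]$ are at a bounded distance from its axis. The segment is then exponentially close to the axis away from its ends, so the integral of~$f$ along it differs from $f(g_i)$ by a bounded amount. These two integrals add up to~$f(g)$.
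\end{proof}

\begin{lemma}
\label{L:Finite}
All but finitely many hyperbolic conjugacy classes have an admissible cut.
\end{lemma}

\begin{proof}
If $r$ is finite, apply Lemma~\ref{L:Long} to $f=1$. If $r=\infty$, use the upper half-plane, with the stabiliser of~$\infty$ generated by $z\mapsto z+1$. Suppose that $A_g$ is a half-circle of large radius, and let $g_1$ be the map $z\mapsto z\pm1$ that moves in the same direction as~$A_g$. Then $g_1A_g$ crosses $A_g$ near its top, and $\theta$ and $\ell_1$ tend to~$0$ as the radius grows. Since $|g|$ is bounded below, \eqref{Eq:Trace} shows that $g_2=gg_1^{-1}$ is hyperbolic once the radius exceeds a constant. We then have an admissible cut.

So the orbits~$\vec g$ without an admissible cut lie in a compact invariant subset of~$M$. This set contains no exceptional vector. Applying Lemma~\ref{L:Long} to a weight equal to~$1$ on it, we see that their lengths are bounded.
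\end{proof}

\section{Linking of geodesics on the orbifolds of type $(p,q,r)$}
\label{S:Linking}

We prove successively that $\lambda$ is non-negative (\S\,\ref{S:Weak}), that it is positive (\S\,\ref{S:Strict}), and that it obeys a uniform lower bound, from which Theorem~A follows (\S\,\ref{S:End}).

\subsection{Non-negativity}
\label{S:Weak}

\begin{prop}
\label{P:Weak}
For all hyperbolic $g,h$, we have $\lambda(g,h)\ge0$.
\end{prop}

\begin{proof}
Fix $h$ and put $\tau(g)=\lambda(g,h)/|g|$. If $\tau(g)<0$ and $g=g_2g_1$ is an admissible cut, then some hyperbolic~$g_i$ satisfies $\tau(g_i)<\tau(g)$. Indeed, otherwise Proposition~\ref{P:Cut} would give
\[
\lambda(g,h)\ge\lambda(g_1,h)+\lambda(g_2,h)\ge\tau(g)\,(|g_1|+|g_2|)>\tau(g)\,|g|=\lambda(g,h).
\]
As $g_i$ is shorter than~$g$, repeating this step leads to an element with no admissible cut. By Lemma~\ref{L:Finite}, such elements form finitely many conjugacy classes. So if $\tau$ takes a negative value, it attains its minimum at some~$g_0$. All powers of~$g_0$ give the same value of~$\tau$, and by Lemma~\ref{L:Finite} again one of them has an admissible cut. This produces a smaller value of~$\tau$, a contradiction.
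\end{proof}

\subsection{Positivity}
\label{S:Strict}

Fix a hyperbolic element~$h$, and call a hyperbolic element~$g$ \emph{null} if $\lambda(g,h)=0$. We shall see that one null element would produce too many others.

\begin{lemma}
\label{L:Null}
Assume that $g$ is null and that $A=(a,b)$ and $A'=(a',b')$ are crossing translates of its axis. Then

\noindent $(i)$ no translate of~$A_h$ runs between $A$ and~$A'$,

\noindent $(ii)$ there are null elements $u_n$ such that $(a,b')$, as well as every translate of~$A$, is the limit of a sequence of translates of the axes~$A_{u_n}$.
\end{lemma}

\begin{proof}
After a conjugation, we have $A=A_g$ and $A'=kA$ with $k$ in~$\Gamma$. For large~$n$, the element $g_1=g^nk$ and the point $o=g^n(A\cap A')$ define a cut of~$g^{2n}$, whose crossing lines are $A$ and~$g^nA'$. Its angle does not depend on~$n$, while $\ell_1$ and $\ell_2$ tend to infinity. So $g_1$ and $g_2$ are hyperbolic for large~$n$, and Propositions~\ref{P:Cut} and~\ref{P:Weak} give
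\[
0=\lambda(g^{2n},h)\ge\lambda(g_1,h)+\lambda(g_2,h)\ge0 .
\]
The first inequality is not strict, which proves~$(i)$. Moreover $g_1$ is null, and so is its conjugate~$kg^n$. Take $u_n=kg^{2n}$. Since $kb=b'\neq a$, the north--south dynamics of~$g$ shows that the axis of~$u_n$ tends to $(a,b')$, and that the axis of its conjugate $g^nkg^n$ tends to~$(a,b)$. This proves~$(ii)$.
\end{proof}

\begin{prop}
\label{P:Strict}
For all hyperbolic $g,h$, we have $\lambda(g,h)\ge1/N$.
\end{prop}

\begin{proof}
We have to show that no element is null, so suppose that $g$ is. Let $\ZZ$ be the smallest set of lines that contains the translates of~$A_g$, and that contains $(a,b')$ whenever it contains two crossing lines $(a,b)$ and~$(a',b')$.

Say that a finite set of lines is \emph{shadowed} if, for every choice of neighbourhoods of these lines, there is a null element whose axis has a translate in each neighbourhood. Finite sets of translates of~$A_g$ are shadowed. By Lemma~\ref{L:Null}\,$(ii)$, and since crossing is an open condition, a shadowed set containing two crossing lines $(a,b)$, $(a',b')$ remains shadowed when $(a,b')$ is added. Hence every finite subset of~$\ZZ$ is shadowed. Running between two lines is also an open condition, so Lemma~\ref{L:Null}\,$(i)$ implies that $A_h$ does not run between two crossing lines of~$\ZZ$. We obtain a contradiction by proving that $\ZZ$ is dense in the space of lines.

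Identify lines with their arcs, and call \emph{exterior} of an arc the complement of its closure. If two arcs of~$\ZZ$ meet and their exteriors also meet, then the arcs are nested or their lines cross. In both cases their union and their intersection belong to~$\ZZ$.

Let $J,J'$ be disjoint closed intervals of~$\bord\Hy^2$, and let $\eta$ be a point of~$J'$. By Lemma~\ref{L:Separate}, finitely many arcs of~$\ZZ$ with $\eta$ in their exterior cover~$J$. Taking successive unions of overlapping ones, we obtain an arc $I_\eta$ of~$\ZZ$ that contains~$J$ and has $\eta$ in its exterior. Next, $J'$ is covered by the exteriors of finitely many arcs~$I_\eta$. Taking successive intersections of arcs whose exteriors overlap, we obtain an arc of~$\ZZ$ that contains~$J$ and avoids~$J'$. As $J$ and $J'$ are arbitrary, $\ZZ$ is dense.
\end{proof}

\subsection{A uniform bound and left-handedness}
\label{S:End}

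\begin{prop}
\label{P:Uniform}
For every weight~$f$ there exists $\kappa>0$ such that $\lambda(g,h)\ge\kappa f(g)f(h)$ holds for all hyperbolic~$g,h$.
\end{prop}

\begin{proof}
Take $T,C$ as in Lemma~\ref{L:Long}. Cut $g$ by means of this lemma, then cut the pieces, and so on as long as some piece has weight greater than~$T$. The process stops because lengths decrease. If it ends with $n$ pieces, then $n-1$ cuts have been made, so $f(g)\le nT+(n-1)C\le n(T+C)$. In the same way, cut $h$ into $n'$ pieces with $f(h)\le n'(T+C)$. Applying Proposition~\ref{P:Cut} in each variable, and Proposition~\ref{P:Strict} to each of the $nn'$ pairs of pieces, we find
\[
\lambda(g,h)\ge\frac{nn'}N\ge\frac{f(g)f(h)}{N(T+C)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $M'$ be the unit tangent bundle for the given negatively curved metric. We first recall why there is an orientation-preserving homeomorphism $\Psi:M'\to M$ that maps oriented orbits onto oriented orbits~\cite{Gromov}. In the universal cover, associate with a unit vector the two ends of its geodesic and the end of the perpendicular ray on its left. This identifies unit vectors with positively ordered triples of points at infinity, and the circle at infinity with its $\Gamma$-action does not depend on the metric (see~\cite{Bowditch} when there is a cusp). If $r=\infty$, the curve that bounds in the filling is homotopic to a loop of vectors pointing at the cusp, and $\Psi$ preserves this description. So $\Psi$ preserves linking numbers in all cases.

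Statement~$(i)$ now follows from Proposition~\ref{P:Strict}. If $r$ is finite, $\Psi$ changes periods by a bounded factor, so Proposition~\ref{P:Uniform} with $f=1$ gives the last statement of the theorem.

It remains to prove~$(*)$. By Poincar\'e recurrence, $\mu$ and $\mu'$ give no mass to the preimage under~$\Psi$ of the set of exceptional vectors. So there are compact flow boxes $U,U'$ in~$M'$ that avoid this closed set and whose interiors have positive measure for $\mu$ and~$\mu'$ respectively. Choose a weight~$f$ equal to~$1$ on $\Psi(U\cup U')$. For large~$n$, the orbit~$\gamma_n$ passes through~$U$ at least $\delta t_n$ times, with $\delta>0$ independent of~$n$. By compactness, each passage contributes at least a fixed amount to the integral of~$f$ along~$\Psi(\gamma_n)$. The same holds for $\gamma'_n$ and~$U'$. Proposition~\ref{P:Uniform} then gives $\lk(\gamma_n,\gamma'_n)\le-\kappa' t_nt'_n$ for some $\kappa'>0$ and all large~$n$.
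\end{proof}

\section{Further questions}
\label{S:Questions}

Proposition~\ref{P:Cut} does not use that $\Sigma$ has only three special points. This hypothesis enters through Lemmas~\ref{L:Self} and~\ref{L:Separate}. Both fail on a hyperbolic sphere with four or more cone points, and there the geodesic flow is not left-handed~\cite{D2}. The proof of Proposition~\ref{P:Weak} suggests that simple geodesics are the only obstruction.

\begin{ques}
Assume that $\Sigma$ is a hyperbolic sphere with at least four cone points. Which closed geodesics link negatively with all others? Can this be decided from their linking numbers with measured laminations?
\end{ques}

For finite~$r$, the constant $\kappa$ of Theorem~A comes from a compactness argument, and we have made no attempt to optimise it.

\begin{ques}
For the hyperbolic metric on the orbifold of type~$(p,q,r)$, what is the best value of~$\kappa$, and which pairs of invariant measures realise it?
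\end{ques}

\end{document}
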